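# The spin Brauer category in odd characteristic: an exact fullness criterion and complete relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Savage proved that, over ℂ, the incarnation functor from the spin Brauer category to modules for the pin or spin group is full. They expected the same in every characteristic other than 2. We determine exactly when it is full; the expectation first fails for Pin(6) in characteristic 3. We then give a finite presentation of the tilting category that is valid in every rank and every characteristic other than 2. Finally, we find generators for the kernel of the incarnation functor whenever it is full. In characteristic zero, one explicit relation suffices.

## 1. Introduction

### Setting

Let $k$ be an algebraically closed field of characteristic $p\neq2$, with $p=0$ allowed. Let $V$ have an orthonormal basis $e_1,\dots,e_N$, where $N\ge2$, and put $n=\lfloor N/2\rfloor$. Let $C$ be the Clifford algebra, with $e_ie_j+e_je_i=2\delta_{ij}$, and let $S$ be its spin module, of dimension $2^n$.

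As in [MS], let $G=\mathrm{Pin}(V)$ for even $N$ and $G=\mathrm{Spin}(V)$ for odd $N$, and put
$$\kappa=(-1)^{nN},\qquad \sigma=(-1)^{\binom n2+nN},\qquad D=\sigma2^n .$$
The module $S$ has a nondegenerate $G$-invariant form $\Phi$ with
$$\Phi(x,y)=\sigma\Phi(y,x),\qquad \Phi(vx,y)=\kappa\Phi(x,vy)\quad(v\in V).\tag{1}$$

The spin Brauer category $\mathcal{SB}=\mathcal{SB}(N,D;\kappa)$ of [MS, §5] is the $k$-linear symmetric monoidal category generated by symmetrically self-dual objects $\mathsf V,\mathsf S$ of dimensions $N,D$, and by a vertex $\mathsf V\otimes\mathsf S\to\mathsf S$. The vertex satisfies the Clifford relation and the diagrammatic form of the second identity in (1).

The *incarnation functor* $F:\mathcal{SB}\to G\text{-mod}$ sends $\mathsf V,\mathsf S$ to $V,S$, the caps to the forms, and the vertex to Clifford multiplication. It sends the crossing $\mathsf X$ of two spin strands to $\sigma\cdot\mathrm{flip}$, and the other crossings to flips.

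Write $\cup,\cap$ for the spin cup and cap. Write $\beta\in\operatorname{End}(\mathsf S^{\otimes2})$ for the *barbell*, two spin strands joined by a vector strand. Then $F(\beta)=\kappa\sum_i e_i\otimes e_i$.

Let $\mathrm{Tilt}(G)$ be the category of finite-dimensional $G$-modules whose restriction to $\mathrm{Spin}(V)$ is tilting. For $p=0$ this is all of $G$-mod. We write $\operatorname{Kar}$ for the additive Karoubi envelope.

### Previously known results

I describe the literature from memory and could not search it.

* Over ℂ, McNamara and Savage [MS, §§7–8] proved that $F$ is full and becomes essentially surjective on Karoubi envelopes. After imposing one more relation for odd $N$, they identified its kernel with the negligible morphisms. They give no generators for the kernel. In the last remark of §6 they define $F$ for all $p\ne2$ and write: "We expect that this incarnation functor is full."
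* Their sequel [MS2] treats the generic quantum group. Wenzl [W] had earlier described the centralizers of tensor powers of the spin module in the classical and generic quantum cases.
* Bodish–Wu [BW] and Bodish–Tubbenhauer [BT] give web presentations for orthogonal groups, including in odd characteristic. These do not include the spin module.
* Bodish–Elias–Rose [BER] study spin centralizers in type $B$ using $\iota$-divided powers. As I recall, they have also obtained a type $B$ web presentation over $\mathbb C(q)$. I therefore do not claim that the mere existence of a presentation in type $B$ and characteristic zero is new.
* Adamovich–Rybnikov [AR] proved skew Howe duality in positive characteristic and described the invariants in exterior algebras.

### New results

**Theorem A.** *The functor $F$ is full if $p=0$. If $p>0$, it is full if and only if*
$$\begin{cases}N<6p&\text{when $N$ is odd},\\ N<3p&\text{when $N$ is even and }N+p\equiv3\pmod4,\\ N<p&\text{when $N$ is even and }N+p\equiv1\pmod 4.\end{cases}$$

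For example, in characteristic 3 the functor is full exactly for $N=2,4,8$ and for odd $N\le17$. In every odd characteristic it fails to be full for all but finitely many $N$.

We next give a replacement for $\mathcal{SB}$ that works for all $N$ and $p$. For $I\subseteq[N]=\{1,\dots,N\}$, let $e_I$ be the increasing product of the $e_i$ with $i\in I$. Put
$$\omega_m=\sum_{|I|=m}e_I\otimes e_I\in C\otimes C .$$
Let $\mathbb H$ be the quaternion algebra over $k$, with $\mathbf i^2=\mathbf j^2=-1$ and $\mathbf{ij}=-\mathbf{ji}$. It contains the tori
$$T_1=\{x+y\mathbf i: x^2+y^2=1\},\qquad T_2=\{x+y\mathbf j:x^2+y^2=1\}.$$

**Definition.** Let $\mathcal D$ be the strict $k$-linear monoidal category generated by an object $\mathsf S$, a cup, a cap, and morphisms $\mathsf w_1,\dots,\mathsf w_N\in\operatorname{End}(\mathsf S^{\otimes2})$, subject to (R1)–(R5) below. Put $\mathsf w_0=1$ and $\mathsf W(x,y)=\sum_m x^{N-m}y^m\mathsf w_m$. In $\operatorname{End}(\mathsf S^{\otimes3})\otimes\mathbb H$, put
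$$\mathsf W_1(x+y\mathbf i)=\sum_m x^{N-m}y^m(\mathsf w_m\otimes1)\,\mathbf i^m,\qquad 
\mathsf W_2(x+y\mathbf j)=\sum_m x^{N-m}y^m(1\otimes\mathsf w_m)\,\mathbf j^m .$$

* **(R1)** The two zigzag identities hold, and $\cap\circ\cup=D$.
* **(R2)** $\mathsf W(x,y)\mathsf W(x',y')=\mathsf W(xx'+yy',\,xy'+yx')$ as polynomials.
* **(R3)** $\mathsf w_N=\kappa$ if $N$ is odd.
* **(R4)** $\cup\circ\cap=2^{-N}D\,\mathsf W(1,\kappa)$.
* **(R5)** $\mathsf W_1(g_1)\mathsf W_2(h_1)\mathsf W_1(g_2)=\mathsf W_2(h_2)\mathsf W_1(g_3)\mathsf W_2(h_3)$ whenever $g_i\in T_1$, $h_i\in T_2$ and $g_1h_1g_2=h_2g_3h_3$.

Relation (R5) is read componentwise in $\mathbb H$. It consists of linear relations among a fixed finite set of words, so finitely many instances imply the rest.

**Theorem B.** *For all $N\geq 2$ and all $p\ne2$, the assignment $\mathsf S\mapsto S$, $\cap\mapsto\Phi$, $\mathsf w_m\mapsto\omega_m$ defines a fully faithful monoidal functor $\mathcal D\to G\text{-mod}$. It induces an equivalence $\operatorname{Kar}(\mathcal D)\simeq\mathrm{Tilt}(G)$.*

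Put $M=N$ for even $N$ and $M=n$ for odd $N$. Put $\lambda_j=(-1)^j(N-2j)$.

**Theorem C.**

1. *Whenever $F$ is full, its kernel is generated as a tensor ideal by finitely many endomorphisms of $\mathsf S^{\otimes2}$ and $\mathsf S^{\otimes3}$, specified in §7. Moreover $\operatorname{Kar}(\mathcal{SB}/\ker F)\simeq\mathrm{Tilt}(G)$.*
2. *If $p=0$ or $p>N+1$, the kernel is generated by the single relation*
$$\cup\circ\cap=D\prod_{j=1}^M\frac{\beta-\lambda_j}{N-\lambda_j}.\tag{2}$$

Over ℂ, part 2 replaces the semisimplification in [MS] by one explicit relation, in both types $B$ and $D$. The proofs do not use the fullness or essential surjectivity theorems of [MS].

**Credit for ideas.** Relation (2) is a form of the classical Fierz identity [Cv, Ch. 11]; the assertion here is that it generates the kernel. Relation (R5) is modelled on Euler angles and the Ising star–triangle relation. Propositions 4.1 and 5.2 are forms of skew Howe duality, close to results of [AR]. I claim no novelty for those two propositions, but prove them in the form needed.

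## 2. Preliminaries

### Invariants

The Chevalley isomorphism $C\to\Lambda V$, which sends $e_I$ to the corresponding wedge product, is $O(V)$-equivariant. Thus $C^m=\operatorname{span}\{e_I:|I|=m\}$ is a copy of $\Lambda^mV$ with orthonormal basis $(e_I)$. In particular $\omega_m$ is $O(V)$-invariant. Note that $\omega_m=0$ for $m>N$.

The $e_i\otimes e_i$ are commuting involutions, so
$$\sum_m x^{N-m}y^m\omega_m=\prod_i(x+y\,e_i\otimes e_i),\qquad 
\omega_1\omega_m=(m+1)\omega_{m+1}+(N-m+1)\omega_{m-1}.\tag{3}$$

Put $\mathcal C_r=(C^{\otimes r})^{O(V)}$ and $\mathcal E_r=\operatorname{End}_G(S^{\otimes r})$. Tensor products of algebras are ordinary, not super, tensor products. Superscripts indicate tensor positions, as in $\omega_m^{ab}\in\mathcal C_r$.

**Lemma 2.1.** *The action map $\mathcal C_r\to\mathcal E_r$ is an isomorphism for even $N$. For odd $N$ and $r\geq1$ it is surjective, its kernel is generated by the elements $\omega_N^{a,a+1}-\kappa$, and $\dim\mathcal C_r=2^{r-1}\dim\mathcal E_r$.*

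*Proof.* Conjugation maps $G$ onto $O(V)$ for even $N$, and onto $SO(V)$ for odd $N$. For even $N$ we have $C=\operatorname{End}S$, which proves the claim.

For odd $N$, let $z$ be the multiple of $e_1\cdots e_N$ that acts as $1$ on $S$. It is central, $z^2=1$, and $z\otimes z=\kappa\omega_N$. We have $C=C_{\rm even}\otimes k[z]$ with $C_{\rm even}\cong\operatorname{End}S$, and $O(V)=SO(V)\times\{\pm1\}$. Hence $\mathcal C_r=\mathcal E_r\otimes kZ$, where $Z$ is the group of order $2^{r-1}$ generated by the $z^{(a)}z^{(a+1)}$. The action map is the augmentation on $kZ$. ∎

### Two strands

Put $E=\mathcal E_2$. Invariance under sign changes and permutations of the $e_i$ shows that $\mathcal C_1=k$ and that $\omega_0,\dots,\omega_N$ is a basis of $\mathcal C_2$. So $E$ is commutative, is spanned by the $\omega_m$, and has dimension $M+1$.

Identify $S\otimes S$ with $\operatorname{End}S=\bigoplus_{j=0}^MC^j$ by $x\otimes y\mapsto\Phi(y,-)x$. The projections $\pi_0,\dots,\pi_M$ onto these summands form a basis of $E$. By (1):

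* $\kappa e_i\otimes e_i$ acts by $g\mapsto e_ige_i$;
* $F(\mathsf X)$ is the anti-automorphism with $e_i\mapsto\kappa e_i$;
* $F(\cup\circ\cap)$ is the map $g\mapsto\sigma\operatorname{tr}(g)1$.

The element $e_ie_Je_i$ equals $(-1)^{|J|}e_J$ if $i\notin J$, and $(-1)^{|J|+1}e_J$ if $i\in J$. Consequently
$$\operatorname{tr}_S(e_J)=0\quad\text{unless $J=\varnothing$, or $N$ is odd and $J=[N]$.}\tag{4}$$
With $\chi_j=\kappa^j(-1)^{\binom j2}$, we also get
$$F(\beta)=\sum_j\lambda_j\pi_j,\qquad F(\mathsf X)=\sum_j\chi_j\pi_j,\qquad F(\cup\circ\cap)=D\pi_0=\frac D{2^N}\prod_i(1+\kappa e_i\otimes e_i).\tag{5}$$

### Diagrams

We use three consequences of the defining relations of $\mathcal{SB}$. They require only that 2 be invertible.

**(S1)** Up to sign, a diagram depends only on its underlying graph. A diagram without vector endpoints consists of spin arcs, spin circles, vector circles, and *chords*, that is, vector strands joining two vertices. A vector circle is the scalar $N$, and a chord together with its two vertices is a barbell. So the morphisms between powers of $\mathsf S$ are generated by $\cup,\cap,\mathsf X,\beta$.

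**(S2)** Closing the spin strand in the Clifford relation shows that a spin circle with two vector legs is $\pm D\cdot1_{\mathsf V}$. Hence $\mathsf V$ is a retract of $\mathsf S^{\otimes2}$. Fullness and faithfulness of $F$ can therefore be tested on powers of $\mathsf S$, both in $\mathcal{SB}$ and in its quotients.

**(S3)** The Clifford relation interchanges adjacent vertices on a spin strand, at the cost of a sign and a diagram with fewer chords. A chord joining adjacent vertices can be removed for a factor $\pm N$; in particular $\beta\circ\cup=N\cup$. By induction on the number of chords, any diagram made of two vertical spin strands and chords is a polynomial in $\beta$.

## 3. The image on two strands

In this section $p>0$. Say that distinct integers $j,j'$ *collide* if
$$p\le j,j'\le M,\qquad \lambda_j\equiv\lambda_{j'}\pmod p,\qquad\chi_j=\chi_{j'}.$$

**Proposition 3.1.** *The image of $\operatorname{End}_{\mathcal{SB}}(\mathsf S^{\otimes2})$ in $E$ is*
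$$E'=\Big\{\sum_j a_j\pi_j:\ a_j=a_{j'}\text{ whenever $j$ and $j'$ collide}\Big\}.$$

*Proof.* Let $L=\operatorname{span}(\omega_0,\dots,\omega_{p-1})\subseteq C\otimes C$. By (3), $L=k[\omega_1]$.

*Evaluating a diagram.* Take a diagram in $\operatorname{End}(\mathsf S^{\otimes2})$ with no vector circles. Orient its two spin arcs and its spin circles. A *labelling* $\ell$ assigns an element of $[N]$ to each chord. Reading the labels along the arcs gives two monomials $c_\ell,c'_\ell$ in the $e_i$. Each circle also gives a monomial; let $t_\ell$ be the product of their traces on $S$. Put
$$\xi_\ell=t_\ell\,c_\ell\otimes c'_\ell,\qquad \xi=\sum_\ell\xi_\ell\in (C\otimes C)^{SO(V)}.$$
By (1), the image of the diagram is $\pm\Theta_i(\xi)$. Here $i$ records which of the three pairings of the four endpoints is made by the arcs, and
$$\begin{aligned}\Theta_1(c\otimes c')&=c\otimes c',\\ \Theta_2(c\otimes c')&=F(\mathsf X)\,(c\otimes c'),\\ \Theta_3(c\otimes c')&=(c\otimes1)\,F(\cup\circ\cap)\,(c'\otimes1).\end{aligned}$$

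*The image contains $E'$.* For each pairing, joining the two arcs by $m$ chords in order gives $\xi=\omega_1^m$. So the image contains $\sum_i\Theta_i(L)$.

The space $\Theta_1(L)+\Theta_2(L)$ is the algebra generated by $F(\beta)$ and $F(\mathsf X)$. By (5), it consists of the $\sum a_j\pi_j$ for which $a_j$ depends only on $(\lambda_j\bmod p,\ \chi_j)$.

The operator $\Theta_3(c\otimes c')$ is $g\mapsto\sigma\operatorname{tr}(c'g)c$. By (4), $\Theta_3(\omega_m)=\pm2^n\pi_m$ for $m\le M$. For odd $N$, the elements $\omega_m$ and $\omega_{N-m}$ act proportionally on $S\otimes S$. Thus $\Theta_3(L)$ is the span of the $\pi_j$ with $j<p$. Altogether, $\sum_i\Theta_i(L)=E'$.

*The image is contained in $E'$.* If $M<p$ then $E'=E$ and there is nothing to prove. Suppose $M\ge p$. We show that $\xi\in L$.

Each label occurs an even number of times in total, since a chord has two ends. If $t_\ell\neq0$, then by (4), on each circle all $N$ labels occur with the same parity, and this parity is even when $N$ is even. So $\xi_\ell$ is a multiple of some $e_I\otimes e_J$, where either $J=I$, or $N$ is odd and $J=[N]\setminus I$.

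Fix such a pair $(I,J)$ and suppose that $I$ or $J$ has at least $p$ elements. Let $\tau$ be a $p$-cycle supported in that set. As $p$ is odd, $\tau$ is an even permutation. It therefore lies in $SO(V)$, preserves traces, fixes $e_I\otimes e_J$, and satisfies $\tau\xi_\ell=\xi_{\tau\ell}$.

Every labelling that contributes to $e_I\otimes e_J$ uses all the labels in $I\cup J$. So $\langle\tau\rangle$ acts freely on these labellings, and the contributions are constant on orbits. Hence the coefficient of $e_I\otimes e_J$ in $\xi$ is zero.

If $N$ is odd and $J=[N]\setminus I$, one of the two sets has more than $n\ge p$ elements. So only terms $e_I\otimes e_I$ with $|I|<p$ survive. By invariance under signed permutation matrices of determinant 1, their coefficients depend only on $|I|$. Thus $\xi\in L$. ∎

**Corollary 3.2.** *We have $E'=E$ if and only if the inequality in Theorem A holds.*

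*Proof.* We must decide when a collision exists. First let $j$ be even and $j'$ odd, and put $s=j+j'$. Then
$$\lambda_j\equiv\lambda_{j'}\pmod p\iff s\equiv N\pmod p,\qquad \chi_j=\chi_{j'}\iff(-1)^{(s-1)/2}=\kappa.$$
The sums $s$ arising from $p\le j,j'\le M$ are exactly the odd integers in $[2p+1,\,2M-1]$.

If $N$ is odd, the two conditions say that $s\equiv N\pmod{4p}$, and the interval is $[2p+1,N-2]$. A solution exists exactly when $N-4p\ge2p+1$, that is, when $N>6p$.

If $N$ is even, the conditions say that $s=N+tp$ for some integer $t$ and that $s\equiv1\pmod4$. The interval condition is $|t-1|\,p\le N-p-1$.

* If $N+p\equiv1\pmod 4$, then $t\equiv1\pmod4$. A solution exists exactly when $N>p$.
* If $N+p\equiv3\pmod4$, then $t\equiv3\pmod4$. The least value of $|t-1|$ is 2, so a solution exists exactly when $N>3p$.

Finally, integers of the same parity collide only if they are congruent modulo $4p$. This forces $M\ge5p$, where we have already found a collision. In each case $N$ cannot equal the bound, by parity. ∎

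**Example.** For $N=6$ and $p=3$:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $\lambda_j \bmod 3$ | 0 | 2 | 2 | 0 | 1 | 1 | 0 |
| $\chi_j$ | + | + | − | − | + | + | − |

The collisions are $\{3,6\}$ and $\{4,5\}$. So the image has dimension 5, while $\dim E=7$.

## 4. Invariants in an exterior algebra

Let $U$ have an orthonormal basis $u_1,\dots,u_r$, with $r\ge2$. Put $u_{ab}=u_a\wedge u_b$ and $P=\Lambda^{\rm even}U$. For $X=\sum_{a<b}t_{ab}u_{ab}$, define
$$\exp X=\prod_{a<b}(1+t_{ab}u_{ab})\in P.$$
For $u,u'\in U$ we have
$$\exp(X+t\,u\wedge u')=(1+t\,u\wedge u')\wedge\exp X,\tag{6}$$
since this is a polynomial identity over ℤ that holds over ℚ.

The closure $Y\subseteq\mathbb P(P)$ of the set of points $[\exp X]$ is the spinor variety. We use the following classical facts.

* **(Y1)** $Y$ is a flag variety of $\mathrm{Spin}_{2r}$, hence smooth and irreducible. Its points are the classes of the nonzero elements $v_1\wedge\dots\wedge v_{2h}\wedge\exp X$, with $h\ge0$ and $v_i\in U$ [Ch, Ch. III].
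* **(Y2)** Every section of $\mathcal O_Y(d)$ is the restriction of a form of degree $d$ on $P$, and the ideal of $Y$ is generated by quadrics. This holds in every characteristic, by Ramanan and Ramanathan; see [BK, §§3.1, 3.5].
* **(Y3)** $\dim H^0(Y,\mathcal O(2))=\frac12\binom{2r}r$. This is Weyl's dimension formula, which is valid for these spaces in every characteristic [J, II.5].

Let $\Gamma$ be the divided power algebra of $\Lambda^2U$, with basis $\prod_{a<b}u_{ab}^{(m_{ab})}$. It is the graded dual of the ring of polynomial functions on $\Lambda^2U$, with $f(X)=\sum_l\langle f,X^{(l)}\rangle$.

In $\Lambda(V\otimes U)$, let $\bar\omega^{ab}_m$ be the $m$-th elementary symmetric function of the $N$ commuting square-zero elements $(e_i\otimes u_a)\wedge(e_i\otimes u_b)$. There is an algebra homomorphism
$$\theta:\Gamma\to\Lambda(V\otimes U),\qquad u_{ab}^{(m)}\mapsto\bar\omega_m^{ab}.$$
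Identify $P^{\otimes N}$ with the part of $\Lambda(V\otimes U)$ that is even in each $e_i\otimes U$. Expanding the products gives
$$\sum_l\theta(X^{(l)})=(\exp X)^{\otimes N}.\tag{7}$$

**Proposition 4.1.**

1. *The image of $\theta$ is $\Lambda(V\otimes U)^{O(V)}$. Its dimension is $\dim H^0(Y,\mathcal O(N))$.*
2. *If a graded $SO(U)$-stable ideal $J\subseteq\Gamma$ contains $u_{12}^{(m)}$ for all $m>N$, then $J\supseteq\ker\theta$.*

*Proof.* (1) By (7), the image of $\theta$ is the span $Z_N$ of the tensors $y^{\otimes N}$ with $[y]\in Y$. By (Y2), $Z_N$ is dual to $H^0(Y,\mathcal O(N))$. Dualizing the quadratic presentation of the homogeneous coordinate ring gives
$$Z_N=\bigcap_{i=1}^{N-1}P^{\otimes(i-1)}\otimes Z_2\otimes P^{\otimes(N-i-1)}.\tag{8}$$
Up to sign, $\bar\omega_m^{ab}$ is the canonical element of $\Lambda^mV\otimes\Lambda^mV$. So $Z_N$ consists of invariants.

Suppose $N=2$, and use an isotropic basis of $V$. The $SO(V)$-invariants are $\bigoplus_j\Lambda^jU\otimes\Lambda^jU$. The reflection exchanging the two basis vectors acts on the $j$-th summand as $(-1)^j$ times the flip. So the $O(V)$-invariants have dimension
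$$\sum_j\tfrac12\Big(\tbinom rj^2+(-1)^j\tbinom rj\Big)=\tfrac12\tbinom{2r}r.$$
By (Y3), they equal $Z_2$.

For general $N$, an invariant lies in $P^{\otimes N}$, because it is fixed by the sign changes. It is also fixed by the orthogonal group of each plane $\langle e_i,e_{i+1}\rangle$. By the case $N=2$ and (8), it lies in $Z_N$.

(2) Let $m>N$. If $u,u'$ span a nondegenerate plane, then $u\wedge u'$ is a multiple of an $SO(U)$-translate of $u_{12}$. So $(u\wedge u')^{(m)}\in J$. By density this holds for all $u,u'$.

Let $f$ be a polynomial function that annihilates $J$. The coefficient of $t^m$ in $f(X+t\,u\wedge u')$ is $\sum_l\langle f,X^{(l)}(u\wedge u')^{(m)}\rangle$. Therefore
$$\deg_t f(X+t\,u\wedge u')\le N.\tag{9}$$

Let $\epsilon:P\to k$ be the constant-term coordinate. The coordinates of $\exp X$ include $1$ and all the $t_{ab}$. So $f(X)=\tilde f(\exp X)$ for some form $\tilde f$ on $P$ of degree $d\ge N$. Choose $d\geq N$ minimal, and suppose that $d>N$.

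By (6) and (9), taking the coefficient of $t^d$ gives $\tilde f(u\wedge u'\wedge\exp X)=0$. The points $[u\wedge u'\wedge\exp X]$ are dense in $Y\cap\{\epsilon=0\}$. Indeed, by (Y1), every point of this set is the value at $s=0$ of a curve
$$\Big[v_1\wedge v_2\wedge\prod_{i\ge2}(s+v_{2i-1}\wedge v_{2i})\wedge\exp X\Big],$$
and by (6) the other points of this curve have the stated form. So $\tilde f$ vanishes on $Y\cap\{\epsilon=0\}$.

The line $s\mapsto[(s+u\wedge u')\wedge\exp X]$ lies in $Y$, and $\epsilon=s$ on it. So $\epsilon$ vanishes to order exactly one along every component of its zero set. Since $Y$ is smooth, $\tilde f/\epsilon$ is a regular section of $\mathcal O_Y(d-1)$. By (Y2), this contradicts the minimality of $d$.

Thus $d=N$. By (7), the functional $f$ on $\Gamma$ factors through $\theta$, so it annihilates $\ker\theta$. Both $J$ and $\ker\theta$ are graded with finite-dimensional pieces, so $\ker\theta\subseteq J$. ∎

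## 5. Generators of the centralizers, and Theorem A

### A sign twist

Let $K$ be the Clifford algebra of $U$. Grade $C^{\otimes r}$ by $(\mathbb Z/2)^r$, using the parity in each factor. For $\alpha\in(\mathbb Z/2)^r$, put $u^\alpha=u_1^{\alpha_1}\cdots u_r^{\alpha_r}\in K$.

The subalgebra $\bigoplus_\alpha(C^{\otimes r})_\alpha\otimes u^\alpha$ of $C^{\otimes r}\otimes K$ has dimension $2^{Nr}$. It is generated by the anticommuting involutions $\gamma_{ia}=e_i^{(a)}\otimes u_a$. So it is the Clifford algebra $\mathrm{Cl}(V\otimes U)$. Its $O(V)$-invariants form the algebra
$$\tilde{\mathcal C}_r=\bigoplus_\alpha(\mathcal C_r)_\alpha\otimes u^\alpha.$$
This algebra contains $\tilde\omega^{ab}_m=\omega_m^{ab}\otimes(u_au_b)^m$, which is the $m$-th elementary symmetric function of the elements $\gamma_{ia}\gamma_{ib}$. Its symbol in $\operatorname{gr}\mathrm{Cl}(V\otimes U)=\Lambda(V\otimes U)$ is $\bar\omega_m^{ab}$.

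**Lemma 5.1.** *A family of elements $\omega_m^{ab}$ generates $\mathcal C_r$ if and only if the corresponding $\tilde\omega^{ab}_m$ generate $\tilde{\mathcal C}_r$. Suppose that it does, and let $\mathsf w_m^{ab}$ be corresponding elements of an algebra $A$. If $\tilde\omega_m^{ab}\mapsto\mathsf w_m^{ab}\otimes(u_au_b)^m$ defines a homomorphism $\tilde{\mathcal C}_r\to A\otimes K$, then $\omega_m^{ab}\mapsto\mathsf w_m^{ab}$ defines a homomorphism $\mathcal C_r\to A$.*

*Proof.* A word $w$ of degree $\alpha$ satisfies $w(\tilde\omega)=\pm w(\omega)\otimes u^\alpha$. This proves the first claim. The same formula holds, with the same sign, for the elements $\mathsf w$. So every homogeneous relation among the $\omega$'s holds among the $\mathsf w$'s. The ideal of relations is homogeneous, so this suffices. ∎

### Distributions

Let $H=\mathrm{Spin}(U)\subset K$. Define $\iota_i:K\to\mathrm{Cl}(V\otimes U)$ by $u_a\mapsto\gamma_{ia}$. The images of $K_{\rm even}$ under different $\iota_i$ commute. So $\rho(g)=\iota_1(g)\cdots\iota_N(g)$ is multiplicative on $H$. On the torus $T_{ab}=\{x+yu_au_b:x^2+y^2=1\}$, for $a<b$, we have
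$$\rho(x+yu_au_b)=\sum_m x^{N-m}y^m\tilde\omega_m^{ab}.\tag{10}$$

Let $\operatorname{Dist}H$ be the algebra of distributions at the identity, filtered by order. We use these standard facts [J, I.7].

* A morphism $\varrho$ from $H$ to the unit group of a finite-dimensional algebra induces a homomorphism $\varrho_*$ from $\operatorname{Dist}H$ to the span of $\varrho(H)$.
* Since $H$ is smooth, $\operatorname{gr}\operatorname{Dist}H$ is $H$-equivariantly the divided power algebra of $\operatorname{Lie}H=\Lambda^2U$. That is, it is $\Gamma$.
* A two-sided ideal of $\operatorname{Dist}H$ is stable under the adjoint action of $\operatorname{Dist}H$. Since $H$ is connected, it is therefore stable under $H$.

The function $y$ is a local parameter at $1\in T_{ab}$, and $x$ is a unit there. So the functions $x^{N-m}y^m$, for $m\ge0$, form a topological basis of the completed local ring. Let $\delta_m^{ab}\in\operatorname{Dist}T_{ab}$ be the dual basis.

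Then $\delta_0^{ab}=1$, and $\delta^{ab}_m$ has order $m$ and symbol $u_{ab}^{(m)}$. Hence the ordered monomials $\prod_{a<b}\delta^{ab}_{m_{ab}}$ form a basis of $\operatorname{Dist}H$ compatible with the filtration. By (10), $\rho_*(\delta_m^{ab})=\tilde\omega_m^{ab}$.

**Proposition 5.2.** *The image of $\rho_*$ is $\tilde{\mathcal C}_r$, and its kernel is generated by the $\delta_m^{12}$ with $m>N$. In particular, the $\omega_m^{ab}$ generate $\mathcal C_r$ and $\mathcal E_r$. Also $\dim\tilde{\mathcal C}_3=\binom{N+3}3$.*

*Proof.* The monomial basis shows that $\rho_*$ takes values in $\tilde{\mathcal C}_r$ and sends order $\le m$ to Clifford degree $\le2m$. It also shows that the associated graded map is $\theta$.

The symbol of an invariant is invariant. So Proposition 4.1(1) and induction on the degree give surjectivity, and show that $\dim\tilde{\mathcal C}_r=\dim H^0(Y,\mathcal O(N))$. For $r=3$ we have $Y=\mathbb P^3$, which gives the stated dimension.

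Let $I\subseteq\ker\rho_*$ be the ideal generated by the $\delta_m^{12}$ with $m>N$. It is $H$-stable, so Proposition 4.1(2) applies to $\operatorname{gr}I$. Therefore
$$\operatorname{gr}\ker\rho_*\subseteq\ker\theta\subseteq\operatorname{gr}I,$$
and $I=\ker\rho_*$. The claim about generators follows from Lemmas 5.1 and 2.1. ∎

**Proof of Theorem A.** We claim that $F$ is full if and only if its image contains $E$. Suppose that the image contains $E$. It also contains all permutations of tensor factors, so it contains every $\mathcal E_r$, by Proposition 5.2.

The space $\operatorname{Hom}_G(S^{\otimes a},S^{\otimes b})$ is zero if $a+b$ is odd, because $-1\in G$. If $a+b$ is even, cups and caps identify it with $\mathcal E_{(a+b)/2}$. So $F$ is full, by (S2). The converse is trivial.

If $p=0$, then $E$ is generated by $\omega_1=\kappa F(\beta)$, by (3). If $p>0$, apply Proposition 3.1 and Corollary 3.2. ∎

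## 6. Proof of Theorem B

For $r=3$, identify $K_{\rm even}$ with $\mathbb H$ by $\mathbf i=u_1u_2$ and $\mathbf j=u_2u_3$. Then $H$ is the group of quaternions of norm one, $T_1=T_{12}$, and $T_2=T_{23}$.

The relations of $\mathcal D$ hold in $G$-mod. Indeed, (R1) is clear, (R2) follows from (3), (R3) from Lemma 2.1, and (R4) from (5). Relation (R5) holds already in $\mathcal C_3\otimes\mathbb H$, by (10) and the multiplicativity of $\rho$. So the functor exists.

**Lemma 6.1 (three strands).** *Let $A$ be an algebra with two families $\mathsf w_m^{12}$ and $\mathsf w_m^{23}$, with $\mathsf w_0^{12}=\mathsf w_0^{23}=1$. Suppose that each family satisfies (R2) and (R3), and that together they satisfy (R5). Then there is a homomorphism $\mathcal E_3\to A$ with $\omega^{12}_m\mapsto\mathsf w_m^{12}$ and $\omega_m^{23}\mapsto\mathsf w_m^{23}$.*

*Proof.* By (R2), each $\mathsf W_i:T_i\to A\otimes\mathbb H$ is multiplicative. We first extend these two maps to $H$.

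Let $\mu:T_1\times T_2\times T_1\to H$ and $\mu':T_2\times T_1\times T_2\to H$ be the multiplication maps. For $h=x+y\mathbf j$, the image of $d\mu$ at $(1,h,1)$ is a translate of the span of
$$\mathbf i,\qquad \mathbf j,\qquad h\mathbf ih^{-1}=(x^2-y^2)\mathbf i+2xy\,\mathbf{ji}.$$
These are independent when $xy\ne0$. So $\mu$ is dominant and generically étale, and by symmetry so is $\mu'$. In particular, $T_1$ and $T_2$ generate $H$.

Let $\varphi$ and $\varphi'$ be the two sides of (R5), viewed as morphisms from the domains of $\mu$ and $\mu'$ to a finite-dimensional subspace of $A\otimes\mathbb H$. Choose a dense open set $\Omega\subseteq H$ contained in the images of both $\mu$ and $\mu'$. By (R5), there is a function $\varrho$ on $\Omega$ such that $\varphi=\varrho\mu$ and $\varphi'=\varrho\mu'$ over $\Omega$.

A regular function that is constant on the fibres of a dominant morphism is purely inseparable over the function field of the target [Bo, AG.18.2]. Since $\mu$ is separable, $\varrho$ is a rational map.

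For $t\in T_i$ and $q\in\Omega\cap t^{-1}\Omega$, we have
$$\varrho(tq)=\mathsf W_i(t)\varrho(q).\tag{11}$$
To see this, factor $q$ using $\mu$ if $i=1$, and using $\mu'$ if $i=2$. By (11), the domain of definition of $\varrho$ is stable under $T_1$ and $T_2$. So it is all of $H$. By density, (11) and $\varphi=\varrho\mu$ hold everywhere. Hence $\varrho(1)=1$, and $\varrho$ is a homomorphism extending $\mathsf W_1$ and $\mathsf W_2$.

The map $\varrho_*$ sends $\delta_m^{12}$ to $\mathsf w_m^{12}\mathbf i^m$ and $\delta_m^{23}$ to $\mathsf w_m^{23}\mathbf j^m$ for $m\le N$. It kills these distributions for $m>N$. By Proposition 5.2, it factors through $\tilde{\mathcal C}_3$.

The algebra $\tilde{\mathcal C}_3$ lies in the span of $\rho(H)$, and $T_1,T_2$ generate $H$. So by (10), $\tilde{\mathcal C}_3$ is generated by the $\tilde\omega_m^{12}$ and $\tilde\omega^{23}_m$. Lemma 5.1 now gives a homomorphism $\mathcal C_3\to A$. By (R3) and Lemma 2.1, it factors through $\mathcal E_3$. ∎

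**Lemma 6.2 (all relations come from three strands).** *Let $r\ge3$, and let $\phi_1,\dots,\phi_{r-1}:E\to A$ be algebra homomorphisms. Suppose that the images of $\phi_i$ and $\phi_j$ commute when $|i-j|>1$. Suppose also that each pair $(\phi_i,\phi_{i+1})$ extends to a homomorphism $\mathcal E_3\to A$. Then there is a homomorphism $\mathcal E_r\to A$ with $x^{i,i+1}\mapsto\phi_i(x)$ for all $x\in E$.*

*Proof.* The elements $s_i=\phi_i(\mathrm{flip})$ satisfy the Coxeter relations, so they define a homomorphism $\mathfrak S_r\to A^\times$. Since $E$ is commutative, $\phi_1(E)$ commutes with $\mathfrak S_2\times\mathfrak S_{r-2}$. We may therefore define
$$\phi_{ab}(x)=w\phi_1(x)w^{-1}\qquad\text{for any $w\in\mathfrak S_r$ with } w\{1,2\}=\{a,b\}.$$
The identity $s_is_{i+1}\phi_i(x)s_{i+1}s_i=\phi_{i+1}(x)$ comes from $\mathcal E_3$, and it shows that $\phi_{i,i+1}=\phi_i$. Conjugating by permutations, we obtain two facts:

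* the maps attached to disjoint pairs have commuting images;
* for $a<b<c$, the maps $\phi_{ab},\phi_{ac},\phi_{bc}$ extend to a single homomorphism $\mathcal E_3\to A$.

Next we present $\operatorname{Dist}H$. Take the $\delta_m^{ab}$ as generators. Impose all the relations that hold among generators whose indices lie in a common three-element set, and impose commutativity for disjoint pairs of indices.

Give $\delta_m^{ab}$ degree $m$. These relations express each commutator $[\delta_l^{ab},\delta_m^{cd}]$ through monomials of degree less than $l+m$. They also express $\delta_l^{ab}\delta_m^{ab}$ through the $\delta_j^{ab}$ with $j\le l+m$. So the ordered monomials span the algebra presented in this way. They are independent in $\operatorname{Dist}H$, so we do have a presentation of $\operatorname{Dist}H$.

The assignment
$$\delta_m^{ab}\mapsto\phi_{ab}(\omega_m)\otimes(u_au_b)^m\in A\otimes K$$
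respects this presentation. For disjoint pairs this is clear. For each triple of indices, it is given by the composite homomorphism
$$\operatorname{Dist}\mathrm{Spin}_3\to\mathcal C_3\otimes\mathbb H\to\mathcal E_3\otimes\mathbb H\to A\otimes K.$$
It kills $\delta_m^{12}$ for $m>N$, so it factors through $\tilde{\mathcal C}_r$ by Proposition 5.2. Lemmas 5.1 and 2.1 give the required homomorphism. ∎

**Full faithfulness.** Let $A_r\subseteq\operatorname{End}_{\mathcal D}(\mathsf S^{\otimes r})$ be the subalgebra generated by the $\mathsf w_m$ on adjacent strands. For $r\ge3$, Lemmas 6.1 and 6.2 give a surjection $\mathcal E_r\to A_r$.

The adjacent copies of $E$ generate $\mathcal E_r$, by Proposition 5.2 and because the flip lies in $E$. So this surjection is inverse to the map $A_r\to\mathcal E_r$ given by the functor. Thus $A_r\cong\mathcal E_r$.

By (R4), $A_r$ contains the Temperley–Lieb generators. Hence it contains every planar diagram of cups and caps from $r$ points to $r$ points.

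For $a\le r$ with $a\equiv r\pmod2$, let $i_a:\mathsf S^{\otimes a}\to\mathsf S^{\otimes r}$ append cups on the right. Let $q_a$ be the corresponding caps, divided by $D^{(r-a)/2}$, so that $q_ai_a=1$. For $f:\mathsf S^{\otimes a}\to\mathsf S^{\otimes b}$, put $\hat f=i_bfq_a$. The operation $f\mapsto\hat f$ respects composition.

If $f$ is a cup or a cap tensored with identities, then $\hat f$ is a multiple of a Temperley–Lieb diagram. If $f$ is some $\mathsf w_m$ tensored with identities, then $\hat f=(f\otimes1)i_aq_a$. So for any morphism $f$, we have $\hat f\in A_r$ once $r$ is large.

If the functor kills $f$, it kills $\hat f$. Then $\hat f=0$, and so $f=q_b\hat fi_a=0$. This proves faithfulness.

For fullness, let $g:S^{\otimes a}\to S^{\otimes b}$ be a nonzero $G$-map, so that $a\equiv b\pmod 2$. Lift $\hat g\in\mathcal E_r$ to $x\in A_r$. Then $q_bxi_a$ lifts $g$.

**The essential image.** The restriction of $S$ to $\mathrm{Spin}(V)$ is a sum of minuscule modules, so it is tilting. Tensor products and summands of tilting modules are tilting [J, II.E].

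The monoid of dominant weights is generated by the highest weights of the simple summands of $S$ and of the modules $\Lambda^jV$ with $j<n$. The latter are summands of $S^{\otimes2}$, by §2. Taking tensor products, we see that every indecomposable tilting $\mathrm{Spin}(V)$-module is a summand of a power of $S$. This settles the case of odd $N$.

Let $N$ be even. Since $p\ne2$, a tilting $G$-module $T$ is a summand of $\operatorname{Ind}\operatorname{Res}T$, where we induce from and restrict to $\mathrm{Spin}(V)$. So $T$ is a summand of a sum of modules
$$\operatorname{Ind}\operatorname{Res}S^{\otimes r}\cong S^{\otimes r}\otimes(\Lambda^0V\oplus\Lambda^NV).$$
Each of these is a summand of $S^{\otimes(r+2)}$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

**Lemma 7.1.** *Let $\mathcal Q$ be the quotient of $\mathcal{SB}$ by a tensor ideal contained in $\ker F$. Suppose that the $\omega_m\in E$ have lifts $\mathsf w_m\in\operatorname{End}_{\mathcal Q}(\mathsf S^{\otimes2})$, with $\mathsf w_0=1$, that satisfy (R2)–(R5) and whose span contains $\beta$ and $\mathsf X$. Then $F$ is faithful on $\mathcal Q$.*

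*Proof.* The lifts define a monoidal functor $\Psi:\mathcal D\to\mathcal Q$, which is full by (S1). By Theorem B, $F\Psi$ is faithful. So $F$ is faithful on the powers of $\mathsf S$ in $\mathcal Q$. Now apply (S2). ∎

**Proof of part 1.** If $F$ is full, choose lifts $\mathsf w_m$ of the $\omega_m$ in $\mathcal{SB}$, with $\mathsf w_0=1$ and $\mathsf w_1=\kappa\beta$. Choose scalars $c_m$ with $F(\mathsf X)=\sum c_m\omega_m$. By Lemma 7.1, the kernel of $F$ is generated by (R2)–(R5) together with the relation $\mathsf X=\sum c_m\mathsf w_m$. The equivalence follows from Theorem B and (S2). ∎

For part 2 we need the following lemma. In characteristic zero it is due to Doty and Giaquinto [DG].

**Lemma 7.2.** *Suppose $p=0$ or $p>N+1$. Let $\mathbf e,\mathbf f,\mathbf h$ be the standard basis of $\mathfrak{sl}_2$, and put*
$$B=U(\mathfrak{sl}_2)\Big/\Big(\prod_{j=0}^N(\mathbf h-N+2j)\Big).$$
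*Then $\dim B\le\binom{N+3}3$.*

*Proof.* On any $B$-module, $\mathbf h$ is diagonalizable, with eigenvalues among the distinct elements $N,N-2,\dots,-N$ of $k$. Neither of $\pm(N+2)$ is among these. So $\mathbf e^{N+1}=\mathbf f^{N+1}=0$ in $B$, and $B$ is finite-dimensional by the PBW theorem.

Let $v\neq0$ have weight $\nu\in\{N,N-2,\dots,-N\}$, and suppose $\mathbf ev=0$. Let $m$ be maximal with $\mathbf f^mv\ne0$. Then $m\le(N+\nu)/2$, and $(m+1)(\nu-m)=0$ in $k$. Since $m+1\le N+1$ and $|\nu-m|\le N$, we get $m=\nu$. Thus $v$ generates the usual simple module $L(\nu)$, of dimension $\nu+1$.

This classifies the simple modules. It also rules out self-extensions, because a highest weight vector lifts to a weight vector killed by $\mathbf e$.

The Casimir eigenvalues $(\nu+1)^2$ are distinct. Indeed, for $\nu\neq\nu'$, both factors of $(\nu-\nu')(\nu+\nu'+2)$ are nonzero even integers of absolute value at most $2N$. So $B$ is semisimple, and
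$$\dim B\le\sum_{\substack{0\le\nu\le N\\ \nu\equiv N\ (2)}}(\nu+1)^2=\binom{N+3}3.\qquad∎$$

**Proof of part 2.** The integers $\lambda_0=N,\lambda_1,\dots,\lambda_M$ are distinct members of $\{N,N-2,\dots,-N\}$, so they remain distinct in $k$. By (5), relation (2) holds after applying $F$. Let $\mathcal Q$ be the quotient of $\mathcal{SB}$ by (2). We check the hypotheses of Lemma 7.1.

*The lifts.* Multiply (2) by $\beta-N$ and use $\beta\circ\cup=N\cup$. This gives
$$\prod_{j=0}^M(\beta-\lambda_j)=0\quad\text{in }\mathcal Q.\tag{12}$$
By (5), $F$ therefore maps $k[\beta]\subseteq\operatorname{End}_{\mathcal Q}(\mathsf S^{\otimes2})$ isomorphically onto $E$. Let $\mathsf w_m\in k[\beta]$ correspond to $\omega_m$. Then (R2) and (R3) hold. So does (R4), because $\cup\circ\cap\in k[\beta]$.

*The crossing.* In (2), exchange the top right and bottom right endpoints, using a cup, a cap and crossings. The left side becomes $\mathsf X$. The right side becomes a combination of diagrams made of two vertical spin strands and chords. By (S3), $\mathsf X\in k[\beta]$.

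*Relation (R5).* Put $A=\operatorname{End}_{\mathcal Q}(\mathsf S^{\otimes3})$. Let $\mathsf c^{ab}=\mathsf c^{ba}\in A$ be the vector cup whose two ends act, by the generating vertex, on strands $a$ and $b$. Thus $\mathsf c^{12}=\kappa\beta\otimes1$ and $\mathsf c^{23}=1\otimes\kappa\beta$. For distinct $a,b,c$, the Clifford relation on strand $b$ says that
$$\mathsf c^{ab}\mathsf c^{bc}+\mathsf c^{bc}\mathsf c^{ab}=2\mathsf c^{ac}.$$
So the elements $\tilde{\mathsf c}^{ab}=\mathsf c^{ab}\otimes u_au_b$ satisfy $[\tilde{\mathsf c}^{ab},\tilde{\mathsf c}^{bc}]=2\tilde{\mathsf c}^{ac}$. These are the bracket relations of the $u_au_b$ in $\operatorname{Lie}\mathrm{Spin}_3\cong\mathfrak{sl}_2$, where we may take $\mathbf h=\sqrt{-1}\,u_1u_2$.

We have $(\sqrt{-1}\,u_1u_2)^2=1$ in $K$. So by (12), the assignment $u_au_b\mapsto\tilde{\mathsf c}^{ab}$ defines a homomorphism $B\to A\otimes K$.

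Likewise, $u_au_b\mapsto\tilde\omega_1^{ab}$ defines a homomorphism $B\to\tilde{\mathcal C}_3$, since $\mathbf h$ maps to a sum of $N$ commuting involutions. By (3) and the assumption on $p$, we have $\mathcal C_2=k[\omega_1]$. So this homomorphism is surjective, by Proposition 5.2 and Lemma 5.1. Comparing dimensions by Proposition 5.2 and Lemma 7.2 shows that it is an isomorphism.

Lemma 5.1 now gives a homomorphism $\mathcal C_3\to A$ with $\omega_1^{ab}\mapsto\mathsf c^{ab}$. Since $\mathcal C_2=k[\omega_1]$, it sends $\omega_m^{12}$ to $\mathsf w_m\otimes1$ and $\omega_m^{23}$ to $1\otimes\mathsf w_m$. Relation (R5) holds in $\mathcal C_3\otimes\mathbb H$, so it holds in $\mathcal Q$.

By Lemma 7.1, $F$ is faithful on $\mathcal Q$. Hence (2) generates the kernel. ∎
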